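\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\CT}{{\operatorname{CT}}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\tp}{{\mathsf t}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bo}{{\mathbf o}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bu}{{\mathbf u}}
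\newcommand{\bv}{{\mathbf v}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\baselinestretch}{1.1}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[The Fisher-Yan formula for the Cassels-Tate pairing]%
{A short proof of the Fisher-Yan formula \\
for the Cassels-Tate pairing \\ on a genus 2 Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Fisher and Yan expressed the Cassels-Tate pairing on the $2$-Selmer
  group of a genus $2$ Jacobian as a sum of Hilbert symbols, built
  from a rational point on a twisted Kummer surface and an explicit
  $(2,2,2)$-form. We give a short proof of their result, valid for
  every Galois action on the Weierstrass points. The $(2,2,2)$-form is
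  obtained directly on the $2$-coverings, by comparing two divisors.
  The proof needs no equations for the Kummer surface or its
  biquadratic forms, no invariant theory, no genericity argument and
  no computer algebra. It also gives a closed formula for the
  $(2,2,2)$-form in terms of skew symmetric matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\C$ be a curve of genus $2$ over a number field $k$, with
Jacobian $\J$. A $2$-descent bounds the rank of $\J(k)$ by embedding
$\J(k)/2\J(k)$ in the Selmer group $S^{(2)}(\J/k)$. The image lies in
the kernel of the pairing
\[ \langle~,~\rangle_\CT : S^{(2)}(\J/k) \times S^{(2)}(\J/k) \to \F_2 \]
of Cassels \cite{CasselsIV} and Tate \cite{Tate}. So computing this
pairing improves the bound whenever the pairing is non-zero.

For elliptic curves there are methods due to Cassels \cite{Ca98},
Donnelly \cite{Donnelly} and Fisher \cite{Fisher}. For hyperelliptic
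curves of odd degree there is an approach of Shukla \cite{Shukla},
using the Albanese-Albanese definition of the pairing. We are
concerned with the result of Fisher and Yan \cite{FY}, which grew out
of Yan's thesis \cite{Yan}. Let $\eps,\eta \in S^{(2)}(\J/k)$, and
suppose that the twisted Kummer surface $\K_\eta$ has a rational
point, whose lifts to the $2$-covering $\J_\eta$ have field of
definition $k(\sqrt{a})$. They show \cite[Theorem 3.5]{FY} that
\begin{equation}
\label{intro}
  \langle \eps,\eta \rangle_\CT = \sum_v (a,g(P_v))_v
\end{equation}
where the $P_v$ are local points on $\J_\eps$, and $g$ is a function
with a prescribed divisor. To complete the formula they show that $g$
is a specialisation of a $(2,2,2)$-form \cite[Theorem 3.9]{FY}, and
write this form as a trace from an \'etale algebra of degree $10$
\cite[Theorem 3.20]{FY}. The trace involves a multiplier $\mu$, at
first known only through its square. They finish by determining $\mu$
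for an arbitrary Galois action.

Most of their proof is concerned with $g$. It starts from Flynn's
explicit biquadratic forms \cite{Flynn}. The divisor of $g$ is found
for generic data, and the general case is referred to \cite{Yan}. The
untwisted $(2,2,2)$-form is then rewritten, using a normal form for
the Heisenberg group, and carried over to the $2$-coverings by means
of covariants of a pair of quadratic forms. Several steps rest on
computer algebra; see
\cite[Lemmas 2.14 and 3.15, Proposition 3.24]{FY}.

In this paper we prove the three theorems, and determine $\mu$,
without any of these tools. The idea is easiest to describe
analytically. For each of the ten even theta functions $\vartheta$
there is a symmetric bilinear form $B$ in the Kummer coordinates $\x$
with $B(\x(u),\x(v)) = \vartheta(u+v)\vartheta(u-v)$. If we evaluate
$B$ at a sum and a difference then the variables separate:
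\[ B(\x(u+v),\x(u-v)) = \vartheta(2u)\, \vartheta(2v). \]
Since the ten forms $B$ are a basis for the symmetric bilinear forms,
this already gives the $(2,2,2)$-form as a sum of ten products. Read
as a statement about divisors, the identity is unaffected by
translating $u$ or $v$ by a $2$-torsion point. It can therefore be
used directly on the $2$-coverings, over $k$, and it gives the divisor
of $g$ in all cases at once.

The ingredients are classical. The forms $B$ come from Riemann's
addition formula, and their non-degeneracy is Wirtinger's duality; see
\cite{Prym}. The algebraic use of the map $(u,v) \mapsto (u+v,u-v)$ is
due to Mumford \cite[Section 3]{Equations}. Stoll \cite{Stoll2},
\cite{Stoll3} studied the remnants of the group law on Kummer
varieties by decomposing the space of quadratic forms under the
$2$-torsion, and Laga and Thorne \cite{LT} describe the duplication
map using spinors. From \cite{FY} we take the shape of the answer, as
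well as the triple products of skew symmetric matrices and the
invariants $(\xi,m)$ that appear in Section~\ref{sec:mu}. For the
cohomological step~\eqref{intro} we use the same cochain as Fisher and
Yan (see also \cite[Lemma 5.1]{Fisher}). The saving in that step is a
modest one, and comes from keeping the variety fixed while twisting
the Galois action. The main simplification is in the treatment of $g$
and $\mu$.

Throughout, $\C$ has equation $y^2 = f(x)$, where $f \in k[x]$ has
degree $6$ and roots $\theta_1, \ldots, \theta_6$. Points, divisors and
matrices are taken over $\kbar$ unless we say otherwise, and $\sigma$
denotes an element of $\Gal(\kbar/k)$. We write $\propto$ for equality
up to a factor in $\kbar^\times$.

Section~\ref{sec:2} contains the geometry we need, and
Section~\ref{sec:3} the theorems and their proofs. No result of
\cite{FY} is used in these proofs. We do not revisit the separate
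problem of finding equations for the $2$-coverings, but in
Section~\ref{sec:4} we indicate how our formula fits with the
equations in \cite{FY}.

\section{Two-coverings of genus 2 Jacobians}
\label{sec:2}

In Section~\ref{sec:kum} we list some standard facts, for which see
\cite{BL}, \cite{CF} and \cite{AV}. In Section~\ref{sec:forms} we
attach a bilinear form to each theta characteristic. In
Section~\ref{sec:tw} we pass to the $2$-coverings.

\subsection{The Kummer surface}
\label{sec:kum}

The $16$ theta characteristics of $\C$ form a torsor under $\J[2]$.
The six odd ones are the classes of the Weierstrass points
$w_i = (\theta_i,0)$. The ten even ones are the classes
$w_i - w_j + w_l$ with $i,j,l$ distinct, and correspond to the
partitions of the Weierstrass points into two triples. We write
$L = k[x]/(f) = k[\theta]$ and $L_{10}$ for the \'etale algebras of
these two Galois sets. For instance, an element of $L_{10}$ is a
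family $(\mu_\kappa)$ in $\kbar$, indexed by the even $\kappa$, with
$\sigma(\mu_\kappa) = \mu_{\sigma \kappa}$. Its trace is
$\sum \mu_\kappa$.

For each theta characteristic $\kappa$, the curve
$\Theta_\kappa = \{ [p] - \kappa : p \in \C \} \subset \J$ is
irreducible and symmetric. It contains $0$ if and only if $\kappa$ is
odd. Writing $\tau_X$ for translation by $X$, we have
$\tau_T^* \Theta_\kappa = \Theta_{\kappa+T}$ for $T \in \J[2]$. The
principal polarisation
\[ \lambda : \J \to \Pic^0 \J \, ; \quad
   X \mapsto [\tau_X^* \Theta_\kappa - \Theta_\kappa] \]
is an isomorphism of Galois modules. Neither $\lambda$ nor the class
of the line bundle $\LL = {\mathcal O}(2 \Theta_\kappa)$ depends on
$\kappa$.

A basis $\x = (x_1, \ldots, x_4)^\tp$ for $H^0(\J,\LL)$ embeds
$\J/[-1]$ as a quartic surface $\K \subset \PP^3$. In particular $\K$
lies on no quadric. Translation by $T \in \J[2]$ preserves $\LL$, and
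so $\x(X+T) \propto M_T \, \x(X)$ for some matrix $M_T$. The map
$T \mapsto M_T$ is an injective homomorphism $\J[2] \to \PGL_4(\kbar)$.

\subsection{Sixteen bilinear forms}
\label{sec:forms}

We write $(X,Y)$ for a point of $\J \times \J$. Pulling back
$\Theta_\kappa$ by the sum and difference maps gives a divisor
\[ D_\kappa = \{ X+Y \in \Theta_\kappa \} + \{ X-Y \in \Theta_\kappa \}. \]
It is unchanged by swapping $X$ and $Y$, and by adding the same
$T \in \J[2]$ to both.

\begin{Lemma}
\label{lem:forms}
Let $\x$ be any basis for $H^0(\J,\LL)$.
\begin{enumerate}
\item For each $\kappa$ there is a $4 \times 4$ matrix $B_\kappa$,
  unique up to scalars, such that $\x(X)^\tp B_\kappa \, \x(Y)$ has
  divisor $D_\kappa$.
\item $B_\kappa$ is invertible, and $B_{\kappa+T} \propto B_\kappa M_T$
  for all $T \in \J[2]$.
\item If $\kappa \not= \kappa'$ then $\tr(B_\kappa^{-1} B_{\kappa'}) = 0$.
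\item The $B_\kappa$ with $\kappa$ even are a basis for the symmetric
  matrices, and those with $\kappa$ odd are a basis for the skew
  symmetric matrices.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The restriction of $D_\kappa$ to $\J \times \{Y\}$, or to
$\{Y\} \times \J$, is
$\tau_Y^* \Theta_\kappa + \tau_{-Y}^* \Theta_\kappa \sim 2 \Theta_\kappa$.
A line bundle on $\J \times \J$ is determined by these restrictions
(the seesaw principle), and so
${\mathcal O}(D_\kappa) \cong \LL \boxtimes \LL$. By the K\"unneth
formula the sections of this bundle have basis $x_i(X) x_j(Y)$.

(ii) The vector $B_\kappa \, \x(Y)$ gives the plane cutting out
$\tau_Y^* \Theta_\kappa + \tau_{-Y}^* \Theta_\kappa$. This divisor
determines $\pm Y$, since $\Theta_\kappa$ is irreducible and $\lambda$
is injective. So the projective map given by $B_\kappa$ is everywhere
defined and injective on $\K$. A point of $\PP^3$ in the kernel of
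$B_\kappa$ would therefore lie off $\K$. A general line through it
would then meet $\K$ in four points with the same image, which is
impossible. For the second statement, note that $Y \mapsto Y + T$ pulls
back $D_\kappa$ to $D_{\kappa+T}$.

(iii) By (ii) we must show that $\tr(M_T) = 0$ for $T \not= 0$. We
scale so that $M_T^2 = I_4$. The fixed points of $M_T$ on $\K$ come
from the solutions of $2X = T$, and so are finite in number. Since
every plane meets $\K$ in a curve, no eigenspace has dimension greater
than $2$. The eigenvalues are therefore $1,1,-1,-1$.

(iv) The sixteen matrices are linearly independent by (iii), and
swapping $X$ and $Y$ shows that $B_\kappa^\tp = \pm B_\kappa$. If
$\kappa$ is even then $(0,0) \notin D_\kappa$, and so the sign is $+$.
These ten matrices span the symmetric matrices, which forces the other
six to be skew symmetric.
\end{proof}

For $\kappa$ even we put $Q_\kappa(\x) = \x^\tp B_\kappa \x$ and
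$Q_\kappa^*(\z) = \frac{1}{4} \z^\tp B_\kappa^{-1} \z$. Restricting
$D_\kappa$ to the diagonal, and using that $0 \notin \Theta_\kappa$,
gives
\begin{equation}
\label{divQ}
  \divisor Q_\kappa(\x(X)) = \{ 2X \in \Theta_\kappa \}.
\end{equation}
In particular $Q_\kappa(\x(0)) \not= 0$. By
Lemma~\ref{lem:forms}(iii) and (iv), the symmetric matrix $\z \z^\tp$
is a linear combination of the even $B_\kappa$, with coefficients
$\frac{1}{4} \tr(B_\kappa^{-1} \z \z^\tp) = Q_\kappa^*(\z)$. So for all
vectors $\bu, \bv, \z$ we have (compare \cite[Lemma 3.12]{FY})
\begin{equation}
\label{expand}
  (\z \cdot \bu)(\z \cdot \bv)
  = \sum_{\kappa \text{ even}} (\bu^\tp B_\kappa \bv) \, Q_\kappa^*(\z).
\end{equation}

\subsection{Twisted Kummer surfaces}
\label{sec:tw}

Let $\delta \in S^{(2)}(\J/k)$ be represented by a cocycle
$\sigma \mapsto \delta_\sigma \in \J[2]$. The $2$-covering $\J_\delta$
is the $k$-variety that equals $\J$ over $\kbar$, but on whose points
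$\sigma$ acts by
\begin{equation}
\label{action}
  X \mapsto \sigma(X) + \delta_\sigma.
\end{equation}
The involution $\iota_\delta = [-1] : \J_\delta \to \J_\delta$ and the
covering map $[2] : \J_\delta \to \J$ are defined over $k$. The
obstruction to descending $\LL$ to $\J_\delta$ lies in $\Br(k)$, and
vanishes since $\J_\delta$ has points everywhere locally. Let
$\LL_\delta$ be the descended bundle. Any $k$-basis $\x_\delta$ for its
sections maps $\J_\delta$ onto the twisted Kummer surface
$\K_\delta \subset \PP^3$.

We now fix $\eps, \eta \in S^{(2)}(\J/k)$ and put $\zeta = \eps + \eta$.
We represent $\zeta$ by the cocycle
$\zeta_\sigma = \eps_\sigma + \eta_\sigma$, and $0$ by the zero
cocycle. From here on $\delta$ runs over $0, \eps, \eta, \zeta$,
treated as four distinct labels. By~\eqref{action} the maps
\begin{equation}
\label{law}
  s_{\pm} : \J_\eps \times \J_\eta \to \J_\zeta \, ; \quad
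  (X,Y) \mapsto X \pm Y
\end{equation}
are defined over $k$. We call $s_+$ the twisted group law.

\begin{Remark}
\label{rem:choices}
If a $2$-covering is given in advance, say by equations, then its
identification with $\J$ may be translated by any $T \in \J[2]$. This
changes the cocycle by the coboundary of $T$. So we can always arrange
that $\zeta_\sigma = \eps_\sigma + \eta_\sigma$, and can afterwards
still translate the identification of $\J_\zeta$ by any
$T \in \J(k)[2]$. This gives $\# \J(k)[2]$ twisted group laws.
Theorems~\ref{thm:ctp} and~\ref{thm:222} hold for each of them.
\end{Remark}

Applying Section~\ref{sec:forms} to the basis $\x_\delta$ gives
matrices $B_{\delta,\kappa}$ and quadratic forms $Q_{\delta,\kappa}$
and $Q^*_{\delta,\kappa}$. Since $D_\kappa$ is invariant under
translation by $(\delta_\sigma,\delta_\sigma)$, the action of $\sigma$
on $\J_\delta \times \J_\delta$ takes $D_\kappa$ to
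$D_{\sigma \kappa}$. We may therefore scale the matrices so that
\begin{equation}
\label{equivariant}
  \sigma(B_{\delta,\kappa}) = B_{\delta,\sigma \kappa},
\end{equation}
for example by making each first non-zero entry equal to $1$. We fix
any scaling satisfying~\eqref{equivariant}. The even $\kappa$ then give
quadratic forms $Q_\delta$ and $Q_\delta^*$ over $L_{10}$, and the odd
$\kappa$ give a skew symmetric matrix $A_\delta$ over $L$.

Finally we write $\bo_\delta \in \kbar^4$ for a vector representing
the point $\x_\delta(0)$, taking $\bo_0 \in k^4$.

\section{The Cassels-Tate pairing}
\label{sec:3}

After recalling the definition of the pairing in
Section~\ref{sec:def}, we prove~\eqref{intro} in
Section~\ref{sec:formula}. In Section~\ref{sec:222} we construct the
$(2,2,2)$-form and the function $g$. This is enough to compute the
pairing when, for example, $\Gal(f) = S_6$. Section~\ref{sec:mu} gives
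a formula for the $(2,2,2)$-form that can be used for any Galois
action.

\subsection{Definition of the pairing}
\label{sec:def}

We use the homogeneous space definition; see
\cite[Chapter I, Remark 6.11]{Milne} and \cite[Section 3]{PS}.
Translations act trivially on $\Pic^0$, and so
$\Pic^0 \J_\eps = \Pic^0 \J$ as Galois modules. Let $(b_\sigma)$ be a
cocycle representing the image of $\eta$ in $H^1(k,\J)$. Choose a
cochain of divisors $(E_\sigma)$ on $\J_\eps$ with
$[E_\sigma] = \lambda(b_\sigma)$, and a $2$-cocycle $\gamma$ with
values in $\kbar(\J_\eps)^\times$ such that
\[ \divisor(\gamma_{\sigma,\sigma'})
   = E_\sigma + \sigma E_{\sigma'} - E_{\sigma \sigma'}. \]
Evaluating $\gamma$ at a point $P_v \in \J_\eps(k_v)$, away from its
zeros and poles, gives a class $\gamma(P_v) \in \Br(k_v)$. Then
\[ \langle \eps, \eta \rangle_\CT = \sum_v \inv_v \gamma(P_v)
   \in \tfrac{1}{2}\Z/\Z = \F_2. \]
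The sum has finitely many non-zero terms and is independent of all
choices.

For $a \in k^\times$ we define $e(\sigma) \in \{0,1\}$ by
$\sigma(\sqrt{a}) = (-1)^{e(\sigma)} \sqrt{a}$. If $b \in k_v^\times$
then $(\sigma,\sigma') \mapsto b^{e(\sigma)e(\sigma')}$ is the standard
$2$-cocycle for the quaternion algebra $(a,b)$ over $k_v$; see
\cite[Chapter XIV, Section 2]{Serre}. Its invariant is the Hilbert
symbol $(a,b)_v$, which we regard as an element of $\F_2$.

\subsection{A formula for the pairing}
\label{sec:formula}

The following is \cite[Theorem 3.5]{FY}. We allow $P$ to be a node,
and $a$ to be a square.

\begin{Theorem}[Fisher and Yan]
\label{thm:ctp}
Let $P \in \K_\eta(k)$, and let $R \in \J_\eta$ be a point above $P$,
with field of definition $k(\sqrt{a})$ where $a \in k^\times$. Let
$H_\eps$ and $H_\zeta$ be the pull backs to $\J_\eps$ and $\J_\zeta$ of
$k$-rational hyperplane sections of $\K_\eps$ and $\K_\zeta$.
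\begin{enumerate}
\item The isomorphism $\phi = \tau_R : \J_\eps \to \J_\zeta$ is defined
  over $k(\sqrt{a})$.
\item There exists $g \in k(\J_\eps)^\times$ with
  $\divisor(g) = \phi^* H_\zeta + \iota_\eps^* \phi^* H_\zeta - 2 H_\eps$.
\item For any such $g$, and any points $P_v \in \J_\eps(k_v)$ outside
  its zeros and poles,
  \[ \langle \eps,\eta \rangle_\CT = \sum_v (a,g(P_v))_v. \]
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) is immediate from~\eqref{law}. The points above $P$ are
$\pm R$, and so the Galois action on $R \in \J_\eta$ is given by
\begin{equation}
\label{conjR}
  \sigma(R) + \eta_\sigma = (-1)^{e(\sigma)} R.
\end{equation}
Hence $\sigma$ fixes or swaps the divisors
$E_\pm = \tau_{\pm R}^* H_\zeta - H_\eps$ on $\J_\eps$, according as
$e(\sigma) = 0$ or $1$. Since $H_\eps \sim H_\zeta \sim 2\Theta_\kappa$
we have $[E_\pm] = \pm \lambda(2R)$. So $E_+ + E_-$ is principal and
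defined over $k$. By Hilbert's Theorem 90 it is the divisor of some
$g \in k(\J_\eps)^\times$. As $H_\zeta$ is symmetric, this proves (ii).

We may rewrite~\eqref{conjR} as
$\eta_\sigma = -\eta_\sigma = 2e(\sigma) R + (\sigma(R) - R)$. So in
Section~\ref{sec:def} we can take $b_\sigma = 2e(\sigma)R$ and
$E_\sigma = e(\sigma) E_+$. Then
\[ E_\sigma + \sigma E_{\sigma'} - E_{\sigma \sigma'}
   = e(\sigma) e(\sigma') (E_+ + E_-), \]
and taking $\gamma_{\sigma,\sigma'} = g^{e(\sigma)e(\sigma')}$ proves
(iii).
\end{proof}

\subsection{The twisted $(2,2,2)$-form}
\label{sec:222}

A {\em twisted $(2,2,2)$-form} is a polynomial $\Phi(\x,\y,\z)$,
homogeneous of degree $2$ in each set of four variables, such that for
all $X \in \J_\eps$ and $Y \in \J_\eta$ we have
\begin{equation}
\label{def:222}
  \Phi(\x_\eps(X),\x_\eta(Y),\z) \propto
  \big(\z \cdot \x_\zeta(X+Y)\big) \big(\z \cdot \x_\zeta(X-Y)\big)
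\end{equation}
as quadratic forms in $\z$. The ratio of two such forms is a regular
function on $\J_\eps \times \J_\eta$, and hence constant. Since
$\K_\eps$ and $\K_\eta$ lie on no quadric, it follows that $\Phi$ is
unique up to scalars.

One more definition is needed for part (iii) of the next theorem. For
$\kappa$ even, let $\ell_\kappa$ be the linear form in $\x_0$ that cuts
out $2\Theta_\kappa$, scaled so that $\ell_\kappa(\bo_0) = 1$. Let
$F_\delta$ be any quadruple of quartic forms over $k$ that defines the
map $\K_\delta \to \K_0$ induced by $[2]$. Then $F_\delta(\x_\delta)$
and $\x_0 \circ [2]$ are proportional quadruples of sections of
$\LL^4 \cong [2]^* \LL$. The second has no common zero, and so their
ratio is constant. Thus $\ell_\kappa \circ F_\delta$ cuts out
$2 [2]^* \Theta_\kappa$, and by~\eqref{divQ} there is a unique
$\alpha_\delta \in L_{10}^\times$ with
\begin{equation}
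\label{def:alpha}
  \ell_\kappa \circ F_\delta = \alpha_{\delta,\kappa} \, Q_{\delta,\kappa}^2
  \quad \text{ on } \K_\delta.
\end{equation}

The following combines \cite[Theorems 3.9 and 3.20]{FY}.

\begin{Theorem}[Fisher and Yan]
\label{thm:222}
There exists $\mu \in L_{10}^\times$ with the following properties.
\begin{enumerate}
\item $\Phi = \tr_{L_{10}/k} \big( \mu \, Q_\eps(\x) Q_\eta(\y)
  Q_\zeta^*(\z) \big)$ is a twisted $(2,2,2)$-form.
\item In Theorem~\ref{thm:ctp}, let $\bp \in k^4$ represent $P$, and
  let $H_\eps$ and $H_\zeta$ be cut out by the $k$-rational linear
  forms $h(\x_\eps)$ and $\bc \cdot \x_\zeta$. Then we may take
  \[ g = \Phi(\x_\eps,\bp,\bc)/h(\x_\eps)^2. \]
\item We have $\alpha_\eps \alpha_\eta/\alpha_\zeta = s \mu^2$ for some
  $s \in k^\times$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The line bundle
$\NN = s_+^* \LL_\zeta \otimes s_-^* \LL_\zeta \otimes
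(\LL_\eps \boxtimes \LL_\eta)^{-2}$ on $\J_\eps \times \J_\eta$ is
defined over $k$. For each even $\kappa$ it has a rational section
\[ \rho_\kappa = \frac{\x_\zeta(X+Y)^\tp \, B_{\zeta,\kappa} \,
   \x_\zeta(X-Y)}{Q_{\eps,\kappa}(\x_\eps(X)) \,\,
   Q_{\eta,\kappa}(\x_\eta(Y))}. \]
The sum and difference of $X+Y$ and $X-Y$ are $2X$ and $2Y$. So by
Lemma~\ref{lem:forms}(i) the numerator has divisor
\[ \{ 2X \in \Theta_\kappa \} + \{ 2Y \in \Theta_\kappa \}. \]
By~\eqref{divQ} the denominator has the same divisor. Therefore
$\rho_\kappa$ trivialises $\NN$. It follows that $H^0(\NN)$ is spanned
by a single nowhere vanishing section $\rho$, which we may take to be
defined over $k$. We write $\rho_\kappa = \mu_\kappa \rho$.
By~\eqref{equivariant} we have $\mu = (\mu_\kappa) \in L_{10}^\times$.

Putting $\bu = \x_\zeta(X+Y)$ and $\bv = \x_\zeta(X-Y)$
in~\eqref{expand} now gives
\[ \big(\z \cdot \x_\zeta(X+Y)\big) \big(\z \cdot \x_\zeta(X-Y)\big)
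   = \rho \, \Phi(\x_\eps(X),\x_\eta(Y),\z). \]
This proves (i). When $Y = R$ and $\z = \bc$ the left hand side has
divisor $\tau_R^* H_\zeta + \tau_{-R}^* H_\zeta$. This proves (ii).

Evaluating $\rho_\kappa = \mu_\kappa \rho$ at $X = Y = 0$, and
evaluating~\eqref{def:alpha} at $\bo_\delta$, gives
\begin{equation}
\label{at-origin}
  \mu_\kappa \propto \frac{Q_{\zeta,\kappa}(\bo_\zeta)}
  {Q_{\eps,\kappa}(\bo_\eps) \, Q_{\eta,\kappa}(\bo_\eta)}
  \qquad \text{ and } \qquad
  \alpha_{\delta,\kappa} \propto \frac{1}{Q_{\delta,\kappa}(\bo_\delta)^2},
\end{equation}
where the implied constants do not depend on $\kappa$. So all ten
components of $\alpha_\eps \alpha_\eta/(\alpha_\zeta \mu^2) \in
L_{10}^\times$ are equal, and this element belongs to $k^\times$. This
proves (iii).
\end{proof}

\begin{Remark}
(i) Fisher and Yan use the coordinates of \cite[Chapter 3]{CF}. In
these $\bo_0 = (0,0,0,1)^\tp$, and the trope $\ell_\kappa$ has the
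coefficients they call $\lambda_1, \ldots, \lambda_4$. They give the
covering map by a particular quadruple of covariants $F_\delta$. For
this choice, their equation defining $\alpha_\delta$ and $Q_\delta$
restricts to~\eqref{def:alpha} on $\K_\delta$. So the notation agrees
with theirs. \\
(ii) If $L_{10}$ is a field containing no quadratic extension of $k$,
as happens when $\Gal(f) = S_6$, then Theorem~\ref{thm:222}(iii)
determines $\mu$ up to $k^\times$; see \cite[Remark 3.21]{FY}.
\end{Remark}

\subsection{A closed formula for the twisted $(2,2,2)$-form}
\label{sec:mu}

Whatever the Galois action, $\mu$ is determined
by~\eqref{at-origin}. Explicitly,
\begin{equation}
\label{with-nodes}
  \Phi \propto \sum_{\kappa \text{ even}}
  \frac{Q_{\zeta,\kappa}(\bo_\zeta)}
       {Q_{\eps,\kappa}(\bo_\eps) \, Q_{\eta,\kappa}(\bo_\eta)} \,
  Q_{\eps,\kappa}(\x) \, Q_{\eta,\kappa}(\y) \, Q^*_{\zeta,\kappa}(\z).
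\end{equation}
However the nodes $\bo_\eps, \bo_\eta, \bo_\zeta$ are usually defined
over three different fields of degree $16$. The method in \cite{FY}
avoids these fields. We do the same by using the odd theta
characteristics.

Let $\Lbar = L \otimes_k \kbar = \kbar^6$, with Galois acting through
the second factor of the tensor product, and let
$N : \Lbar \to \kbar$ be the norm. For $A$ a $4 \times 4$ skew
symmetric matrix over $\Lbar$, let $\Delta(A) \in \kbar$ be the
determinant of the $6 \times 6$ matrix that expresses its entries above
the diagonal in the basis $1, \theta, \ldots, \theta^5$. If
$t \in \Lbar^\times$ and $\psi \in \SL_4(\kbar)$ then, since
$\det(\wedge^2 \psi) = 1$, we have
\begin{equation}
\label{weights}
  \Pf(t \, \psi^\tp A \psi) = t^2 \Pf(A) \quad \text{ and } \quad
  \Delta(t \, \psi^\tp A \psi) = N(t) \Delta(A),
\end{equation}
where $\Pf$ is the Pfaffian. By Lemma~\ref{lem:forms}(ii) and (iv) we
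may define
\[ \xi_\delta = \Pf(A_\delta)/\Pf(A_0) \in L^\times \quad \text{ and }
   \quad m_\delta = \Delta(A_\delta)/\Delta(A_0) \in k^\times. \]
We write $A_{\delta,i} = B_{\delta,w_i}$ for the components of
$A_\delta$. For a triple $I = (i,j,l)$ of distinct indices we put
$S_{\delta,I} = A_{\delta,i} A_{\delta,j}^{-1} A_{\delta,l}$.

\begin{Theorem}
\label{thm:closed}
\begin{enumerate}
\item After multiplying $A_\zeta$ by an element of $L^\times$ we have
\begin{equation}
\label{balanced}
  (\xi_\eps \xi_\eta, \, m_\eps m_\eta) = (r \xi_\zeta, \, r^3 m_\zeta)
  \quad \text{ for some } r \in k^\times.
\end{equation}
\item Whenever~\eqref{balanced} holds, the form
\begin{equation}
\label{closed}
  \sum_I \frac{(\x^\tp S_{\eps,I} \, \x)(\y^\tp S_{\eta,I} \, \y)
  (\z^\tp S_{\zeta,I}^{-1} \, \z)}{\bo_0^\tp \, S_{0,I} \, \bo_0}
\end{equation}
has coefficients in $k$, and is a twisted $(2,2,2)$-form for one of
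the twisted group laws in Remark~\ref{rem:choices}. The sum is over
one triple $I = (i,j,l)$ for each of the ten even classes
$w_i - w_j + w_l$.
\end{enumerate}
\end{Theorem}

For the proof, let $U \subset \Lbar^\times/\kbar^\times$ be the group
of classes of elements $u$ with $u^2 = r$ and $N(u) = r^3$ for some
$r \in \kbar^\times$. Each class is represented by a vector in
$\{\pm 1\}^6$ with product $1$, unique up to sign. So $U$ has order
$16$.

\begin{Lemma}
\label{lem:signs}
The rule $M_T^\tp A_0 M_T = \omega(T) A_0$, where $M_T$ is taken in the
basis $\x_0$, defines an isomorphism of Galois modules
$\omega : \J[2] \to U$.
\end{Lemma}

\begin{proof}
Since $D_\kappa$ is invariant under translation by $(T,T)$, we have
$M_T^\tp A_{0,i} M_T \propto A_{0,i}$ for each $i$. So $\omega$ is a
well defined Galois equivariant homomorphism to
$\Lbar^\times/\kbar^\times$. Taking $M_T \in \SL_4(\kbar)$
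and using~\eqref{weights} gives $\omega(T)^2 = 1$ and
$N(\omega(T)) = 1$. So the image lies in $U$. If $\omega(T)$ is a
scalar then so is $\wedge^2 M_T$, by Lemma~\ref{lem:forms}(iv). In that
case $M_T$ preserves every line in $\PP^3$, and so $T = 0$. Finally,
both groups have order $16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Choose $\psi_\delta \in \SL_4(\kbar)$ with
$\x_0 \propto \psi_\delta \x_\delta$. By the uniqueness in
Lemma~\ref{lem:forms}(i),
\begin{equation}
\label{def:t}
  A_\delta = t_\delta \, \psi_\delta^\tp A_0 \psi_\delta
\end{equation}
for some $t_\delta \in \Lbar^\times$. By~\eqref{weights} we have
$(\xi_\delta,m_\delta) = (t_\delta^2,N(t_\delta))$. So if we put
$u = t_\eps t_\eta/t_\zeta$ then~\eqref{balanced} says precisely that
the class of $u$ belongs to $U$.

By~\eqref{action} we have
$\sigma(\psi_\delta) \propto M_{\delta_\sigma} \psi_\delta$. Applying
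$\sigma$ to~\eqref{def:t} therefore gives
$t_\delta \propto \omega(\delta_\sigma) \sigma(t_\delta)$. Since
$\zeta_\sigma = \eps_\sigma + \eta_\sigma$ it follows that
$\sigma(u) \propto u$ for all $\sigma$.

(i) By Hilbert's Theorem 90 we have $u \propto \nu$ for some
$\nu \in L^\times$. Replacing $A_\zeta$ by $\nu A_\zeta$ makes $u$ a
scalar, and then~\eqref{balanced} holds.

(ii) By Lemma~\ref{lem:signs} we have $u \propto \omega(T)$ for some
$T \in \J(k)[2]$. We translate the identification of $\J_\zeta$ with
$\J$ by $T$, as in Remark~\ref{rem:choices}. This leaves the matrices
$B_{\zeta,\kappa}$ alone, but replaces $\psi_\zeta$ by
$M_T \psi_\zeta$, and hence $u$ by $\omega(T) u$. We may therefore
suppose that $u \in \kbar^\times$.

Let $I = (i,j,l)$ and $\kappa = w_i - w_j + w_l$. By
Lemma~\ref{lem:forms}(ii) we have
$S_{\delta,I} \propto B_{\delta,\kappa}$. The summands
in~\eqref{with-nodes} do not depend on the scaling of the
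$B_{\delta,\kappa}$, and so may be computed using the $S_{\delta,I}$
instead. Taking $\bo_\delta = \psi_\delta^{-1} \bo_0$ we find
from~\eqref{def:t} that
\[ \bo_\delta^\tp \, S_{\delta,I} \, \bo_\delta
   = t_{\delta,i} \, t_{\delta,j}^{-1} \, t_{\delta,l} \cdot
     \bo_0^\tp \, S_{0,I} \, \bo_0. \]
Hence the summand for $I$ in~\eqref{closed} is $4u$ times the summand
for $\kappa$ in~\eqref{with-nodes}. So~\eqref{closed} is a twisted
$(2,2,2)$-form. It also follows that the summand for $I$ depends only
on $\kappa$. By~\eqref{equivariant} the ten summands are therefore
permuted by Galois, and their sum is defined over $k$.
\end{proof}

\section{Implementation}
\label{sec:4}

We end by indicating how Theorem~\ref{thm:closed} fits into the
algorithm of \cite[Section 4]{FY}. Nothing above depends on this
section. We have not implemented this variant, and make no claim about
its running time.

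In the coordinates of \cite{CF}, the matrix $A_0$ may be taken to have
last column $(\theta^2,-\theta,1,0)^\tp$ and Pfaffian $f'(\theta)$. It
is written out in \cite[Section 2.1]{FY}. Multiplying out shows that
the denominator in~\eqref{closed} is
\[ \bo_0^\tp \, S_{0,I} \, \bo_0 = - (\theta_i - \theta_j)
   (\theta_j - \theta_l)(\theta_l - \theta_i)/f'(\theta_j). \]
Fisher and Yan represent a Selmer group element by a pair of
$6 \times 6$ symmetric matrices $({\mathbf G},{\mathbf H})$. Given such
pairs for $\eps$, $\eta$ and $\zeta$, and a point $P \in \K_\eta(k)$,
the steps are as follows.

\begin{enumerate}
\item Read off each $A_\delta$ from the kernel of
  $\theta {\mathbf G} - {\mathbf H}$, as in
  \cite[Section 2.5 and Remark 2.12]{FY}, and compute
  $(\xi_\delta,m_\delta)$.
\item Find $r \in k^\times$ and $\nu \in L^\times$ with
  $\xi_\eps \xi_\eta/\xi_\zeta = r \nu^2$ and
  $m_\eps m_\eta/m_\zeta = r^3 N(\nu)$, and replace $A_\zeta$ by
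  $\nu A_\zeta$. By Theorem~\ref{thm:closed} a solution exists, and any
  solution will do.
\item Specialise~\eqref{closed} as in Theorem~\ref{thm:222}(ii) to
  obtain $g$.
\item Add up the Hilbert symbols in Theorem~\ref{thm:ctp}(iii), over
  the finite set of places described in \cite[Section 4.1]{FY}.
\end{enumerate}

An equation equivalent to that in Step (ii) also has to be solved in
\cite{FY}. The covariants $F_\delta$, the elements $\alpha_\delta$, and
the passage from a square root in $L$ to a square root in $L_{10}$ are
no longer required.

\begin{thebibliography}{MM}

\frenchspacing

\bibitem[BL]{BL}
C. Birkenhake and H. Lange,
{\em Complex abelian varieties}, second edition,
Springer-Verlag, Berlin, 2004.

\bibitem[C1]{CasselsIV}
J.W.S. Cassels,
Arithmetic on curves of genus 1, IV. Proof of the Hauptvermutung,
{\em J. reine angew. Math.} {\bf 211} (1962), 95--112.

\bibitem[C2]{Ca98}
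J.W.S. Cassels,
Second descents for elliptic curves,
{\em J. reine angew. Math.} {\bf 494} (1998), 101--127.

\bibitem[CF]{CF}
J.W.S. Cassels and E.V. Flynn,
{\em Prolegomena to a middlebrow arithmetic of curves of genus 2},
Cambridge University Press, Cambridge, 1996.

\bibitem[Do]{Donnelly}
S. Donnelly,
{\em Algorithms for the Cassels-Tate pairing}, preprint, 2015.

\bibitem[Fi]{Fisher}
T.A. Fisher,
On binary quartics and the Cassels-Tate pairing,
{\em Res. Number Theory} {\bf 8} (2022), no. 4, Paper No. 74.

\bibitem[FY]{FY}
T.A. Fisher and J. Yan,
{\em Computing the Cassels-Tate pairing on the $2$-Selmer group of a
genus $2$ Jacobian}, preprint, 2023, \url{arXiv:2306.06011}

\bibitem[Fl]{Flynn}
E.V. Flynn,
The group law on the Jacobian of a curve of genus 2,
{\em J. reine angew. Math.} {\bf 439} (1993), 45--69.

\bibitem[LT]{LT}
J. Laga and J.A. Thorne,
{\em Kummers, spinors, and heights}, preprint, 2025,
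\url{arXiv:2507.06865}

\bibitem[Mi]{Milne}
J.S. Milne,
{\em Arithmetic duality theorems}, second edition,
BookSurge, Charleston, SC, 2006.

\bibitem[M1]{Equations}
D. Mumford,
On the equations defining abelian varieties, I,
{\em Invent. Math.} {\bf 1} (1966), 287--354.

\bibitem[M2]{AV}
D. Mumford,
{\em Abelian varieties}, Oxford University Press, London, 1970.

\bibitem[M3]{Prym}
D. Mumford,
Prym varieties I, in {\em Contributions to analysis}, 325--350,
Academic Press, New York, 1974.

\bibitem[PS]{PS}
B. Poonen and M. Stoll,
The Cassels-Tate pairing on polarized abelian varieties,
{\em Ann. of Math.} (2) {\bf 150} (1999), no. 3, 1109--1149.

\bibitem[Se]{Serre}
J.-P. Serre,
{\em Local fields}, Springer-Verlag, New York-Berlin, 1979.

\bibitem[Sh]{Shukla}
H. Shukla,
{\em On computation of the Cassels-Tate pairing},
PhD thesis, Universit\"at Bayreuth, 2024.

\bibitem[St1]{Stoll2}
M. Stoll,
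On the height constant for curves of genus two,
{\em Acta Arith.} {\bf 90} (1999), 183--201.

\bibitem[St2]{Stoll3}
M. Stoll,
An explicit theory of heights for hyperelliptic Jacobians of genus
three, in {\em Algorithmic and experimental methods in algebra,
geometry, and number theory}, 665--715, Springer, Cham, 2017.

\bibitem[Ta]{Tate}
J. Tate,
Duality theorems in Galois cohomology over number fields,
{\em Proc. Internat. Congr. Mathematicians (Stockholm, 1962)},
288--295, Inst. Mittag-Leffler, Djursholm, 1963.

\bibitem[Y]{Yan}
J. Yan,
{\em Computing the Cassels-Tate pairing for Jacobian varieties of
genus two curves}, PhD thesis, University of Cambridge, 2021.

\end{thebibliography}
\end{document}
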